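# A composite gradient approach to multi-index learning under an unknown, randomly tilted design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-index regression in $d$ variables can be estimated from $O(d)$ observations, but in the worst case no efficient algorithm is believed to achieve this. Randomly perturbing the design is known to remove the obstacle for Gaussian single-index models and for functions of a few coordinates. By adapting the composite outer product of gradients of Kong and Xia, we show that it does so for general multi-index models under an unknown design. After a random exponential tilt, (1) any fixed number of indices with any Lipschitz link can be learned from $O(d)$ observations in $O(d^3)$ operations; (2) the design may be any strongly log-concave law, bounded product law or high-temperature Ising model; and (3) for these designs the multi-index model need not be correct. The constants do not depend on $d$, but they are not explicit.

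## 1. Introduction

Regression with many covariates becomes manageable when the response depends on them through a few linear combinations. Let $X\in\mathbb R^d$ and $Y\in[0,1]$. A multi-index predictor has the form
$$
x\mapsto h(U^\top x), \tag{1.1}
$$
where $U$ is a $d\times k$ matrix with operator norm $\|U\|\le1$, and $h:\mathbb R^k\to[0,1]$ is $L$-Lipschitz. For fixed $k$, $L$ and accuracy $\varepsilon$, exhaustive search finds a good predictor from $O(d)$ observations. The difficulty is to find one quickly.

Inverse regression [Li (1991)] is fast, but it restricts the design and can miss directions. Methods based on local gradients [Hristache et al. (2001), Xia et al. (2002), Kong and Xia (2014)] avoid these defects, but they begin by smoothing in $d$ dimensions. Yuan et al. (2023) avoid that step when the design density is known. Polynomial regression allows general designs, at a cost $d^r$ with $r$ increasing in the accuracy [Klivans and Meka (2013), Chandrasekaran et al. (2024), Koehler and Wu (2025)]. Diakonikolas, Kane and Ma (2026) treat certain multi-index classes under log-concave designs at a cost polynomial in $d^k$.

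A growing exponent appears unavoidable in the worst case, even for Gaussian $X$. See the low-degree lower bounds of Damian, Lee and Bruna (2025) and the statistical query bounds of Diakonikolas, Kane, Pittas and Zarifis (2021).

Smoothed analysis asks whether the hard instances survive a random perturbation. Let $P$ be a law of $(X,Y)$ for which $\Lambda(\theta)=\log E e^{\theta^\top X}$ is finite everywhere, and put
$$
dP_\theta=\exp\{\theta^\top x-\Lambda(\theta)\}\,dP. \tag{1.2}
$$
A single $\theta$ is drawn at random, and all the data then come from $P_\theta$. The tilt leaves the law of $Y$ given $X$ unchanged. It shifts the mean of a Gaussian design, biases the coordinates of a binary one, and perturbs the external field of an Ising model.

Positive results are known for sparse functions and decision trees under smoothed product laws [Kalai and Teng (2008), Kalai, Samorodnitsky and Teng (2009)], and for sparse functions under smoothed Markov random fields [Chandrasekaran and Klivans (2025)]. These arguments identify relevant coordinates, so they do not apply to dense $U$. The closest work is that of Cornacchia, Mikulincer and Mossel (2025). They treat Gaussian single-index models and sparse Boolean functions, and leave general multi-index models open even for a Gaussian design.

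We answer the question in the stronger form where the design is also unknown. Two obstacles have to be overcome. First, without a known design there is no Stein identity, and correlations between $X$ and $Y$ need not point into the span of $U$. Second, the directions found at one stage depend on $\theta$, so the randomness of $\theta$ cannot simply be used again at the next.

Our starting point is an idea of Kong and Xia (2014). Gradients at one quantile level may miss directions, so they add the outer products over all levels and then recompute the gradients along the current estimate. We do the same with derivatives in the tilt, which are easy to estimate in high dimension. The resulting method has three properties.

1. It uses $O(d)$ observations and $O(d^3)$ operations, whatever the fixed values of $k$, $L$ and $\varepsilon$.
2. It needs neither $P$ nor $\theta$, and the covariates may be discrete or dependent.
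3. One reduction serves all Lipschitz losses, whether or not (1.1) describes the data.

To our knowledge, no earlier result gives the first property for general links under an unknown design. The junta results cited above have explicit constants and allow $k$ to grow, so ours do not contain them.

Sections 2 and 3 describe the population construction and its estimator. Section 4 states the main theorems, Section 5 applies them to prediction, and Section 6 concludes. Proofs are in the Appendix.

## 2. A composite gradient approach

Write $E_z$ for expectation under $P_z$. Then
$$
\nabla_zP_z(Y\le y)=\operatorname{Cov}_z\{1(Y\le y),X\}.
$$
Suppose for the moment that $Y$ has a smooth positive density $\pi_z$ under $P_z$, with quantiles $Q_\tau(z)$. Integrating the outer product of this gradient over $y$ gives
$$
\int_0^1\pi_z\{Q_\tau(z)\}\,\nabla Q_\tau(z)\nabla Q_\tau(z)^\top d\tau .
$$
This is a weighted version of the composite matrix of Kong and Xia, with the tilt in the role of the covariate. We need no density, and use a grid of levels $\mathcal Y=\{1/M,\dots,1\}$.

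Two additions are required. To see the first, let $X\sim N(0,I)$ under $P$, let $U$ have $k\ge2$ orthonormal columns, and let $Y$ be a function of $|U^\top X|$. At every level the gradient at $\theta$ is parallel to $UU^\top\theta$, and this remains so after moving along that direction. We therefore include Hessians, as in Li (1992). Second, when covariates are dependent, the linear combinations already found must themselves be treated as responses.

Accordingly, a *probe* is a triple $p=(y,w,v)\in\mathcal Y\times\mathbb R^d\times\mathbb R^d$. To it we attach
$$
f_p(z)=P_{z+v}(Y\le y)+w^\top E_{z+v}X,
$$
$$
g_p=\nabla f_p,\qquad H_p=\nabla^2f_p,\qquad \Sigma_p=g_pg_p^\top+H_p^2 .
$$
We write $p\in K$ when $w,v\in K$, and $|p|=\max(|w|,|v|)$. Distances $|p-p'|$ are taken between probes with the same level. Starting from $K_0(\theta)=\{0\}$, define
$$
K_{j+1}(\theta)=2\operatorname{conv}\Big(K_j(\theta)\cup\{\Sigma_p(\theta)c:\ p\in K_j(\theta),\ |c|\le1\}\Big). \tag{2.1}
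$$
These sets are compact, convex and symmetric. They record the directions that can be found in $j$ rounds, together with their strength.

Derivatives of cumulant functions at reweighted points have been used in independent component analysis [Yeredor (2000), Goyal, Vempala and Xiao (2014)]. Growing a subspace from low-order moments is familiar for Gaussian designs [Chen, Klivans and Meka (2020), Diakonikolas et al. (2025), Damian, Lee and Bruna (2025)]. The new point is that, for most $\theta$, two derivatives suffice.

The reason is the symmetry of the Hessian. Suppose $H(\theta)a=0$ and $H(\theta+\tau u)b=0$. Then $a^\top\{H(\theta+\tau u)-H(\theta)\}b=0$, which constrains a third derivative. We shall iterate this observation without assuming that the null spaces vary smoothly.

## 3. Estimation of the reduction

For any centering point $\tilde m$, put $\tilde X=X-\tilde m$, $\omega=\exp(v^\top\tilde X)$ and $\ell=1(Y\le y)+w^\top\tilde X$. Let $\mu_r(b)=E_\theta(b\tilde X^{\otimes r})$, $F=\mu_0(\ell\omega)/\mu_0(\omega)$ and $\nu=\mu_1(\omega)/\mu_0(\omega)$. Differentiation gives
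$$
g_p(\theta)=\frac{\mu_1(\ell\omega)}{\mu_0(\omega)}-F\nu,\qquad
H_p(\theta)=\frac{\mu_2(\ell\omega)-F\mu_2(\omega)}{\mu_0(\omega)}-g_p\nu^\top-\nu g_p^\top . \tag{3.1}
$$

The tuning parameters are $M$, the number of rounds $J$, an accuracy $q\ge1$ and a batch size $n\ge d$. Draw $J+1$ batches from $P_\theta$, and let $\tilde m$ be the mean of the covariates in the first. Set $V_0=\{0\}$, and for $j=0,\dots,J-1$ proceed as follows.

1. Choose a $1/q$-net, of size at most $(3q^2)^{\dim V_j}$, of the ball of radius $q$ in $V_j$. Let $\mathcal P_j$ consist of the probes with $w$ and $v$ in this net.
2. On a new batch, estimate each $\mu_r(b)$ by a sample mean, after truncating $b$ at $\pm(n/d)^{1/4}$. Substitute in (3.1) to obtain $\hat g_p$ and $\hat H_p$.
3. Form the composite matrix
$$
\hat\Sigma_j=\sum_{p\in\mathcal P_j}(\hat g_p\hat g_p^\top+\hat H_p^2).
$$
Let $V_{j+1}$ be spanned by $V_j$ and the leading $D_j=\lceil4q^2c_q|\mathcal P_j|\rceil$ eigenvectors of $\hat\Sigma_j$, or by all of them if $D_j\ge d$.

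Here $c_q$ is the bound on $\operatorname{tr}\Sigma_p$, for $|p|\le q$, given by Lemma A.1. The output is $\hat V=V_J$. Its dimension is bounded independently of $d$. For fixed $M$, $J$ and $q$, the computation takes $O(nd^2)$ arithmetic operations and $J$ eigendecompositions.

## 4. Assumptions and theoretical results

Call $\theta$ *regular* (with constant $\kappa$) if $\bar X=X-E_\theta X$ satisfies
$$
E_\theta e^{z^\top\bar X}\le e^{\kappa|z|^2/2},\qquad
\operatorname{Var}_\theta(\bar X^\top B\bar X)\le\kappa^2\|B\|_F^2 \tag{4.1}
$$
for all vectors $z$ and symmetric matrices $B$. Our basic assumptions are the following.

**(A1)** For every $z$, the laws of $\theta$ and $\theta+z$ are within $|z|/\rho$ in total variation.

**(A2)** The tilt $\theta$ is regular with probability at least $1-\delta$.

Condition (A1) holds for $\theta\sim N(\theta_0,\rho^2I)$, for any fixed $\rho>0$, however small. Condition (A2) concerns only the law actually sampled.

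One of our results needs an analogue of (4.1) at all orders. For a symmetric tensor $B$ of order $m$, let $\mathcal A_B(x)$ be the inner product of $B$ with the $m$th derivative of $z'\mapsto(dP_{z'}/dP_z)(x)$ at $z'=z$. This is an Appell polynomial of $P_z$.

**(A3)** There are constants $\kappa_m$ such that $E_z\mathcal A_B(X)^2\le\kappa_m^2\|B\|_F^2$ for all $z$, $m\ge1$ and $B$.

**Lemma 1.** *Under (A3), every $\theta$ is regular with $\kappa=\max(\kappa_1^2,\kappa_2)$. Condition (A3) holds, with constants depending only on $m$ and $c_0>0$, if under $P$ one of the following is true:*

*(a) $X$ has density $e^{-\Phi}$, where $\Phi(x)-c_0|x|^2/2$ is convex;*

*(b) $X$ has independent coordinates in $[-1,1]$;*

*(c) $X\in\{-1,1\}^d$ has law proportional to $\exp(x^\top\Omega x/2+\theta_1^\top x)$, where $0\preceq\Omega\preceq(1-c_0)I$.*

Let $u_1,\dots,u_k$ be the columns of a fixed $U$ with $\|U\|\le1$, and write $\partial^\alpha=\partial_{u_1}^{\alpha_1}\cdots\partial_{u_k}^{\alpha_k}$. The next lemma is the main step. Although (2.1) uses only two derivatives, it captures the higher derivatives along $U$.

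**Lemma 2.** *Assume (A1). For all $\alpha,j,\varepsilon,\delta$ there is $J$, depending only on these and on $\kappa,\rho,M$, such that*
$$
\Delta^\alpha_{j,J}(\theta)=\sup_{p\in K_j(\theta),\,|c|\le1}\operatorname{dist}\{\partial^\alpha H_p(\theta)c,\ K_J(\theta)\}
$$
*satisfies $\Pr\{\theta\text{ is regular and }\Delta^\alpha_{j,J}(\theta)>\varepsilon\}\le\delta$.*

We measure the quality of a reduction in the spirit of Blackwell (1953). Say that a $d\times k$ matrix $W$ *$\varepsilon$-dominates* $U$ if there is a random vector $\zeta$, independent of $(X,Y)$, such that
$$
\big|E_\theta\psi(Y,U^\top X)-E_\theta\psi(Y,W^\top X+\zeta)\big|\le\varepsilon \tag{4.2}
$$
for every 1-Lipschitz $\psi$ bounded by one. Thus $U^\top X$ is, for predicting $Y$, essentially a noisy copy of $W^\top X$.

**Theorem 1.** *Given $k,\kappa,\rho,\varepsilon,\delta$, there are $M,J,q,C$, depending only on these quantities, with the following property. Assume (A1) and (A2), take $n=\lceil Cd\rceil$, and fix $U$ with $\|U\|\le1$. With probability at least $1-2\delta$ over $\theta$ and the data, there is a matrix $W$, with columns in $\hat V$ and $\|W\|\le1$, that $\varepsilon$-dominates $U$.*

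Theorem 1 covers correctly specified models, where $U$ is fixed before the tilt. In a misspecified model the best $U$ can depend on $\theta$. The next theorem allows this.

**Theorem 2.** *Assume (A3), and let $\theta\sim N(\theta_0,\rho^2I)$. The tuning parameters can be chosen, depending only on $k,\rho,\varepsilon,\delta$ and $(\kappa_m)$, so that with probability at least $1-\delta$ the conclusion of Theorem 1 holds simultaneously for all $d\times k$ matrices $U$ with $\|U\|\le1$.*

## 5. Prediction from the reduced covariates

Once $\hat V$ is available, prediction is a problem of bounded dimension.

**Corollary 1.** *Let $\mathcal L:[0,1]^2\to[0,1]$ be an $L$-Lipschitz loss. Under the assumptions of Theorem 1, one can compute from $O(d)$ observations, in $O(d^3)$ operations, a predictor $\hat h$ of the form (1.1) such that*
$$
E_\theta\mathcal L\{Y,\hat h(X)\}\le\inf_hE_\theta\mathcal L\{Y,h(U^\top X)\}+\varepsilon
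$$
*with probability at least $1-3\delta$. The infimum is over $L$-Lipschitz links. Under the assumptions of Theorem 2, it may also be taken over $U$.*

With squared loss and a regression function of the form (1.1), the mean squared estimation error is at most $\varepsilon$. With the check loss, the corollary gives multi-index quantile regression at every level, from the same $\hat V$.

Discontinuous classifiers can also be treated. Let $\mathcal C_k$ be the class of Boolean functions of $k$ halfspaces, with arbitrary weights and thresholds.

**Corollary 2.** *Let $Y\in\{0,1\}$ have any conditional law given $X$, and let $\theta\sim N(\theta_0,\rho^2I)$. From $O(d)$ observations, in $O(d^3)$ operations, one can compute a randomized classifier whose error under $P_\theta$ is, with probability at least $1-\delta$, at most*

*(a) $\inf_{c\in\mathcal C_k}P_\theta\{Y\ne c(X)\}+\varepsilon$, if $X$ has density $e^{-\Phi}$ under $P$, with $c_0I\preceq\nabla^2\Phi\preceq c_0^{-1}I$;*

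*(b) $P_\theta\{Y\ne c(X)\}+\varepsilon$, for any $c\in\mathcal C_k$ fixed before $\theta$, if $X$ is uniform on $\{-1,1\}^d$ under $P$ and $\theta_0\in[-1,1]^d$.*

*The implied constants depend only on $k,\rho,\varepsilon,\delta,c_0$.*

## 6. Conclusions

A random tilt makes multi-index learning tractable without knowledge of the design or the link, and the powers of $d$ are absolute. The result is qualitative in the other parameters. The constants come from a nested induction and a compactness argument, and the procedure as analysed is not practical. We do not know whether constants singly exponential in a polynomial of $k$, $L$ and $1/\varepsilon$ are attainable at this generality.

## Appendix: Proofs

No constant below depends on $d$, $P$ or $U$. Write $e(S,K)=\sup_{x\in S}\operatorname{dist}(x,K)$ and
$$
N(K)=\{a:\ |a|\le1,\ a^\top x\le1\text{ for all }x\in K\}.
$$
The sets $K_j(\theta)$ depend continuously on $\theta$, so the events considered are measurable. We use three elementary facts.

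**(B1)** Let $K$ be compact, convex and symmetric, and let $|c|\le1$. Write $c=x+a$, where $x$ is the nearest point of $K$ to $c$. Then $a^\top(x'-x)\le0$ for all $x'\in K$. Hence $|x|\le1$, $a\in N(K)$ and $|a|^2\le a^\top c$. If $a'$ is the residual for a larger such set, then $|a-a'|^2\le|a|^2-|a'|^2$.

**(B2)** A linear combination of points of $K_j$, with total absolute coefficient at most $2^s$, lies in $K_{j+s}$. Also $|a^\top x|\le2^{-s}$ for $x\in K_j$ and $a\in N(K_{j+s})$.

**(B3)** Domination is transitive, with the errors adding. If $W$ $\varepsilon$-dominates $U$ and $\|\Gamma\|\le1$, then $W\Gamma$ $\varepsilon$-dominates $U\Gamma$. At a regular $\theta$, moving each column of $W$ by at most $\eta$ increases the error by at most $\sqrt{\kappa k}\,\eta$, since the change of mean can be absorbed into $\zeta$.

**Proof of Lemma 1.** For $m=1$, (A3) gives $\nabla^2\Lambda\preceq\kappa_1^2I$ everywhere. This implies the first part of (4.1), and $m=2$ gives the second.

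For the examples we use a standard induction for Appell polynomials. We have $E_z\mathcal A_B=0$ for $m\ge1$, and
$$
\partial_i^r\mathcal A_B=\frac{m!}{(m-r)!}\,\mathcal A_{B[e_i^{\otimes r}]},\qquad
\sum_i\|B[e_i^{\otimes r}]\|_F^2\le\|B\|_F^2,
$$
where brackets denote contraction. Each of the three classes is closed under tilting.

In case (a), $\operatorname{Var}\varphi\le c_0^{-1}E|\nabla\varphi|^2$ [Brascamp and Lieb (1976)]. In the other cases,
$$
\operatorname{Var}\varphi\le C\sum_iE\operatorname{Var}(\varphi\mid X_{-i}).
$$
This holds with $C=1$ in case (b), by the Efron–Stein inequality, and with $C=1/c_0$ in case (c), by Eldan, Koehler and Zeitouni (2022). Resampling $X_i$ changes $\mathcal A_B$ by at most $\sum_{r=1}^m2^r|\partial_i^r\mathcal A_B(X)|/r!$. In every case, induction on $m$ now gives (A3). ∎

**Lemma A.1.** *Let $\theta$ be regular, $|z-\theta|\le1$ and $|p|,|p'|\le R$. Let $D$ be a product of $m\ge0$ derivatives along vectors of length at most one. Then, at $z$,*
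$$
|Dg_p|+\|DH_p\|_F\le C_{m,R},\qquad |Dg_p-Dg_{p'}|+\|DH_p-DH_{p'}\|\le C_{m,R}|p-p'|.
$$

*Proof.* Use (3.1) with $\tilde m=E_\theta X$ and with $v$ replaced by $v+z-\theta$. A derivative along $c$ multiplies $\omega$ by $c^\top\bar X$. By (4.1) and Hölder's inequality, all resulting weights $b$ have bounded second moments, so $\mu_0(b)$ and $\mu_1(b)$ are bounded. Also $\mu_0(\omega)\ge1$.

In $\mu_2(\ell\omega)-F\mu_2(\omega)$ the multiples of $\operatorname{Cov}_\theta X$ cancel. We may therefore replace $\mu_2(b)$ by $\operatorname{Cov}_\theta(b,\bar X\bar X^\top)$, whose Frobenius norm is at most $\kappa(E_\theta b^2)^{1/2}$ by (4.1). The remaining terms of $DH_p$ are a bounded number of outer products of bounded vectors. This proves the first bound.

The second follows because $f_p$ is affine in $w$, and a change in $v$ is a change in $z$. ∎

It follows that at regular points $K_j(\theta)$ lies in a ball of constant radius $R_j$. For $p,x\in K_j$ and $0<h\le1$, the probe $p+hx=(y,w,v+hx)$ belongs to $K_{j+1}$, and
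$$
\big\|\partial_x\partial^\alpha H_p-h^{-1}(\partial^\alpha H_{p+hx}-\partial^\alpha H_p)\big\|\le Ch. \tag{A.1}
$$
Here $C$ depends only on $\alpha$, $\kappa$ and bounds for $|p|$ and $|x|$.

**Lemma A.2.** *For all $j$ and $\varepsilon$ there is $J$ such that, at every regular $\theta$, the vectors $g_p$, $H_pc$ and $(\partial_xH_p)c$ are within $\varepsilon$ of $K_J$ whenever $p,x\in K_j$ and $|c|\le1$.*

*Proof.* Put $A_p=(g_p,H_p)$, so that $\Sigma_p=A_pA_p^\top$. For $|c'|\le1$, let $c''=(\Sigma_p+\varepsilon^2I)^{-1}A_pc'$. Then $|c''|\le1/(2\varepsilon)$ and $|A_pc'-\Sigma_pc''|\le\varepsilon/2$. With (2.1) and (B2), this proves the first two assertions. The third follows from the second, applied at level $j+1$, together with (A.1) and (B2). ∎

**Lemma A.3.** *Let $\theta$ be regular and $q\ge R_J$. If $n/d$ is large enough in terms of $M,J,q,\kappa,\delta$, then*
$$
e\{K_J(\theta),\hat V\}\le C_J/q
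$$
*with conditional probability at least $1-\delta$. Moreover, $K_J(\theta)$ has an $\varepsilon$-net whose size is bounded in terms of $J,\varepsilon,\kappa,M$.*

*Proof.* Since $E|\tilde m-E_\theta X|^2\le\kappa d/n$, we may assume $|\tilde m-E_\theta X|\le1$. Condition on the earlier batches, and put $t=(n/d)^{1/4}$.

Each weight $b$ has bounded fourth moment, and truncation changes it by at most $b^2/t$. The bias in $\mu_r(b)$, $r\le2$, is thus at most $C/t$ in operator norm. For unit $a$, the truncated weight times $(a^\top\tilde X)^r$ has subexponential norm at most $Ct$. Bernstein's inequality and a $1/4$-net of the sphere bound the expected stochastic error by $Ct\sqrt{d/n}$ [Vershynin (2018), Chapters 2 and 4].

Let $\mathbf A_j=(A_p)_{p\in\mathcal P_j}$, and let $\hat{\mathbf A}_j$ be its estimate. The numbers of probes and rounds are bounded, and $\mu_0(\omega)\ge e^{-q}$. So for large $n/d$, with the stated probability, $\|\hat{\mathbf A}_j-\mathbf A_j\|\le1/(4q)$ in every round.

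The singular value of $\mathbf A_j$ of index $D_j+1$ is at most $\|\mathbf A_j\|_F/\sqrt{D_j}\le1/(2q)$. By Weyl's inequality, $|\mathbf A_j^\top a|\le1/q$ for every unit $a\perp V_{j+1}$.

Put $e_j=e(K_j,V_j)$. Each $p\in K_j$ is within $e_j+1/q$ of some $p'\in\mathcal P_j$ with $|p'|\le R_j+1$. Lemma A.1 therefore gives $e_{j+1}\le C_j(e_j+1/q)$, which proves the first assertion.

Running the procedure with the exact matrices shows that the bounded set $K_J$ is within $C_J/q$ of a subspace of bounded dimension. This proves the second. ∎

The next lemma says that the directions found at one point can be recovered at a nearby point, up to an error of smaller order than the distance.

**Lemma A.4.** *For all $j$ and $\varepsilon\in(0,1]$ there are $\eta>0$ and $J$ such that*
$$
e\{K_j(\theta),K_J(\theta')\}\le\varepsilon|\theta-\theta'|
$$
*whenever $\theta,\theta'$ are regular and $|\theta-\theta'|\le\eta$.*

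*Proof.* The case $j=0$ is trivial. Suppose the result holds for $j$, with constants $\eta\le\varepsilon$ and $J$. Below, $C$ depends only on $j$ and $\kappa$.

Write $\theta-\theta'=tb$, with $|b|=1$ and $0<t\le\eta$. Given $p\in K_j(\theta)$, choose $p'\in K_J(\theta')$ with $|p-p'|\le\varepsilon t$. Then $|p'|\le R_j+1$, so Lemma A.1 gives
$$
\|\Sigma_p(\theta)-\Sigma_{p'}(\theta')-t\,\partial_b\Sigma_{p'}(\theta')\|\le C\varepsilon t.
$$
With $g=g_{p'}(\theta')$ and $H=H_{p'}(\theta')$, we have for $|c|\le1$
$$
(\partial_b\Sigma_{p'})c=H\{(g^\top c)b+(\partial_bH)c\}+(b^\top Hc)g+(\partial_bH)Hc .
$$
By Lemma A.2 and (B2), the first two terms are within $C\varepsilon$ of $K_{J'}(\theta')$ for a suitable $J'$. Likewise, $Hc$ is within $\varepsilon$ of some $x\in K_{J'}(\theta')$.

Symmetry of third derivatives gives $(\partial_bH)x=(\partial_xH)b$. By Lemma A.2 again, this vector is within $\varepsilon$ of some $K_{J''}(\theta')$.

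Since $\Sigma_{p'}(\theta')c\in K_{J+1}(\theta')$, it follows that $\Sigma_p(\theta)c$ is within $C\varepsilon t$ of some $K_{J'''}(\theta')$. Distance to a convex set is a convex function, so (2.1) gives the result for $j+1$ with $C\varepsilon$ in place of $\varepsilon$. As $\varepsilon$ was arbitrary, the induction is complete. ∎

**Proof of Lemma 2.** Lemma A.2 covers $\alpha=0$. Assume the result for $\alpha$, for all $j,\varepsilon,\delta$. Let $u$ be a column of $U$, and put $T_p=\partial_u\partial^\alpha H_p$. Fix $j$ and $\varepsilon,\delta\in(0,1)$. In this proof $C$ depends only on $\alpha,j,\kappa$.

*Step 1: a common subspace.* Lemma A.4, applied to $(j,\varepsilon)$, supplies $j_1\ge j$ and $\eta\le\min(\varepsilon,\rho\delta)$. Consider a segment $\{\theta+\tau u:0\le\tau\le\eta\}$ that contains a regular point $\theta_*$.

Let $\theta'$ be any regular point of the segment, and let $p\in K_j(\theta')$. By Lemmas A.1 and A.4, $T_p(\theta')$ is within $C\varepsilon$ of $T_{p_*}(\theta_*)$, where $p_*$ comes from an $\varepsilon$-net of $K_{j_1}(\theta_*)$ and $|p_*|\le R_j+2$. The net has bounded size, by Lemma A.3. Each such $T_{p_*}(\theta_*)$ has at most $C/\varepsilon^2$ eigenvalues exceeding $\varepsilon$ in absolute value.

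Let $\mathcal E$ be the span of the corresponding eigenvectors, and $\Pi$ the orthogonal projection onto it. Then $\dim\mathcal E\le D$ for a constant $D$, and
$$
\|T_p(\theta')(I-\Pi)\|\le C\varepsilon \tag{A.2}
$$
for all regular $\theta'$ on the segment and all $p\in K_j(\theta')$.

*Step 2: comparing two points.* Partition the nonempty compact subsets of the unit ball of $\mathcal E$ into at most $n_0=n_0(D,\varepsilon)$ classes of Hausdorff diameter at most $\varepsilon$. Put $n_1=\lceil n_0/\delta\rceil$ and $\varepsilon_0=\varepsilon\eta/n_1$.

By the induction hypothesis, there is $J_0\ge j_1$ such that
$$
\mathcal B_0=\{\theta\text{ regular}:\ \Delta^\alpha_{j_1,J_0}(\theta)>\varepsilon_0\}
$$
has probability at most $\delta$. Choose $J_1$ with $2^{J_0-J_1}\le\varepsilon_0$, and write $N(\theta)=N\{K_{J_1}(\theta)\}$.

Consider the grid $\theta+(i\eta/n_1)u$, $1\le i\le n_1$. The *type* of a grid point $\theta'$ is the class containing $\Pi N(\theta')$. Let $\theta'$ and $\theta''=\theta'+\tau u$ be regular grid points with different indices, outside $\mathcal B_0$ and of the same type. Thus $\eta/n_1\le|\tau|\le\eta$.

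For $p\in K_j(\theta')$, choose $p''\in K_{j_1}(\theta'')$ with $|p-p''|\le\varepsilon|\tau|$. The symmetric matrices $A'=\partial^\alpha H_p(\theta')$ and $A''=\partial^\alpha H_{p''}(\theta'')$ satisfy
$$
\|A''-A'-\tau T_p(\theta')\|\le C\varepsilon|\tau|.
$$
Let $a\in N(\theta')$ and $b''\in N(\theta'')$. The vector $A'b''$ is within $\varepsilon_0$ of $K_{J_0}(\theta')$, so (B2) gives $|a^\top A'b''|\le2\varepsilon_0$. In the same way, by symmetry,
$$
|a^\top A''b''|=|b''^\top A''a|\le2\varepsilon_0.
$$
Subtracting and dividing by $\tau$ yields $|a^\top T_p(\theta')b''|\le C\varepsilon$.

The types agree, so every $b\in N(\theta')$ has a partner $b''\in N(\theta'')$ with $|\Pi(b-b'')|\le\varepsilon$. By (A.2),
$$
|a^\top T_p(\theta')b|\le C\varepsilon\quad\text{for all }a,b\in N(\theta')\text{ and }p\in K_j(\theta'). \tag{A.3}
$$

*Step 3: counting.* Let $\mathcal B$ be the set of regular points at which (A.3) fails. By Step 2, grid points in $\mathcal B\setminus\mathcal B_0$ have distinct types, so there are at most $n_0$ of them. This holds for every starting point $\theta$. Taking expectations and using (A1),
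$$
\Pr(\theta\in\mathcal B\setminus\mathcal B_0)\le n_0/n_1+\eta/\rho\le2\delta.
$$
Hence $\Pr(\theta\in\mathcal B)\le3\delta$.

*Step 4: the remaining directions.* Let $\theta\notin\mathcal B$ be regular, $p\in K_j(\theta)$ and $|c|\le1$. By (B1), write $c=x+b$, with $x\in K_{J_1}$, $|x|\le1$ and $b\in N(\theta)$.

Let $C_1\ge1$ bound $\|T_p\|$, and apply (B1) to $T_pb/C_1$. Its residual $a$ lies in $N(\theta)$ and satisfies
$$
|a|^2\le a^\top T_pb/C_1\le C\varepsilon .
$$
Thus $T_pb$ is within $C\sqrt\varepsilon$ of $C_1K_{J_1}$.

Next, $T_px=(\partial_x\partial^\alpha H_p)u$. Use (A.1) with $h=\varepsilon$, and the induction hypothesis at level $J_1+1$ with accuracy $\varepsilon^2$. Outside a further event of probability $\delta$, all these vectors are within $C\varepsilon$ of some $K_{J_2}$.

By (B2), there is therefore $J$ such that, apart from regular points of total probability at most $4\delta$, every $T_pc$ is within $C\sqrt\varepsilon$ of $K_J$. Since $C$ does not depend on $\varepsilon$ or $\delta$, the induction is complete. ∎

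We now convert small derivatives into domination. The choice of a stable scale is the energy increment argument used for strong regularity lemmas [Alon et al. (2000)]. Treating the leftover directions as independent noise follows Diakonikolas, Kane, Kontonis, Tzamos and Zarifis (2021), in whose Gaussian setting orthogonal components of $X$ are automatically independent.

**Lemma A.5.** *Given $k,\kappa$, $\varepsilon\in(0,1)$ and $M\ge1/\varepsilon$, there are integers $R,T$ and $\gamma\in(0,1)$ with the following property. Let $\theta$ be regular and $\|U\|\le1$. Let $L_0,\dots,L_T$ be compact, convex and symmetric, with $L_j\subset\gamma L_{j+1}$. Suppose one of the following holds for all $j<T$ and all $a\in N(L_{j+1})$:*

*(i) $|a^\top\partial^\beta g_p(\theta)|\le\gamma$ for all $|\beta|\le R$ and $p\in L_j$;*

*(ii) $|a^\top\partial_{c_1}\cdots\partial_{c_m}g_p(\theta)|\le\gamma$ for all $0\le m\le R$, $|c_i|\le1$ and $p=(y,w,0)$ with $w\in L_j$.*

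*Then some $W$, with columns in $L_T$ and $\|W\|\le1$, $C\varepsilon$-dominates $U$. Here $C$ depends only on $k$ and $\kappa$.*

*Proof. Step 1: a criterion for near independence.* Let $(Y',S,Z)$ take values in $\mathcal Y\times\mathbb R^k\times\mathbb R^k$, with every coordinate of $S$ and $Z$ satisfying the sub-Gaussian bound in (4.1). Tilt its law by $s^\top S+t^\top Z$. Let $G(s,t)$ range over the tilted probabilities of $\{Y'\le y\}$ and the tilted means of the coordinates of $S$.

Consider the following two conditions, each required for all $G$, all $i$ and all $|\beta|\le R$:
$$
\sup_{|s|_1\le1}|\partial_{t_i}(\partial_s+\partial_t)^\beta G(s,0)|\le\gamma_0,
\qquad\text{or}\qquad
|\partial_{t_i}\partial_{(s,t)}^\beta G(0,0)|\le\gamma_0. \tag{A.4}
$$
We claim that, for suitable $R$ and $\gamma_0$, either condition puts $(Y',S,Z)$ within $\varepsilon$ of $(Y',S,Z')$ in the bounded Lipschitz metric. Here $Z'$ is an independent copy of $Z$.

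Otherwise, take counterexamples with $R\to\infty$ and $\gamma_0\to0$. They are tight, so a subsequence converges weakly. By uniform integrability, the limit satisfies one of the conditions with $\gamma_0=0$ for all $\beta$.

The functions $G$ are real analytic. Under the first condition, $\partial_{t_i}G(s+h,h)=0$ for all $h$ and all $s$ in an open set. Under the second, the Taylor series of $\partial_{t_i}G$ vanishes. In both cases, $G$ does not depend on $t$.

For the tilted means, this says that the cumulant function of $(S,Z)$ is a function of $s$ plus a function of $t$. For the tilted probabilities, it then gives
$$
E\{1(Y'\le y)e^{s^\top S+t^\top Z}\}=E\{1(Y'\le y)e^{s^\top S}\}\,Ee^{t^\top Z}.
$$
So $Z$ is independent of $(Y',S)$ in the limit. The joint and product laws thus have the same weak limit, a contradiction.

*Step 2: choosing a scale.* Put $\gamma=\min\{\gamma_0/2,\varepsilon/(2k)\}$. Let $C_0\ge1$ be the bound in Lemma A.1 for $|p|\le1$ and $m\le R$, and take $T\ge kC_0^2/\gamma^2$.

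Decompose $u_i=w_i^j+a_i^j$ with respect to $L_j$, as in (B1). Then
$$
\sum_{j<T}\sum_i|a_i^j-a_i^{j+1}|^2\le k.
$$
For some $j$, therefore, $|a_i^j-a_i^{j+1}|\le\gamma/C_0$ for every $i$. Fix this $j$, and let $W$ and $A$ have columns $w_i=w_i^j$ and $a_i=a_i^j$.

For probes with $|p|\le1$, hypothesis (i) or (ii) now holds for each $a_i$ with bound $2\gamma$. Also $|a_i^\top w_l|\le2\gamma$ for all $i,l$. Hence $\|W\|^2\le\|U\|^2+4k\gamma$, and so $\|W\|\le1+\varepsilon$.

*Step 3: domination.* Round $Y$ up to a level $Y'\in\mathcal Y$, and put $S=W^\top\bar X$ and $Z=A^\top\bar X$. Differentiation by $\partial_{s_i}+\partial_{t_i}$ corresponds to differentiation along $u_i$. The probes $(y,0,Ws)$ and $(1,w_l,Ws)$ therefore show that (A.4) holds.

Since $U^\top X=W^\top X+A^\top X$, Step 1 gives (4.2) with $\zeta$ an independent copy of $A^\top X$. The error is at most $2/M+\sqrt2\,\varepsilon$. Finally, replace $W$ by $W/(1+\varepsilon)$ and use (B3). ∎

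**Proof of Theorem 1.** Take $M=\lceil1/\varepsilon\rceil$, and take $R,T,\gamma$ from Lemma A.5. Starting from $J_0=0$, we choose $J_1,\dots,J_T$ successively.

We have $\partial_{u_i}\partial^\alpha g_p=(\partial^\alpha H_p)u_i$. So Lemmas 2 and A.2 supply $J'\ge J_j$ with the following property. Apart from regular points of total probability at most $\delta/(2T)$, the vectors $\partial^\beta g_p$ are within $\gamma/2$ of $K_{J'}$ for all $|\beta|\le R$ and $p\in K_{J_j}$.

Choose $J_{j+1}$ with $2^{J'-J_{j+1}}\le\gamma/2$. By (B2), the sets $L_j=K_{J_j}(\theta)$ satisfy hypothesis (i) of Lemma A.5. Hence some $W$, with columns in $K_{J_T}(\theta)$ and $\|W\|\le1$, $C\varepsilon$-dominates $U$.

Set $J=J_T$, and take $q\ge\max(R_J,C_J/\varepsilon)$. By Lemma A.3, with failure probability $\delta/2$, these columns are within $\varepsilon$ of $\hat V$. Project them onto $\hat V$, apply (B3), and rescale $\varepsilon$. Together with (A2), the total failure probability is at most $2\delta$. ∎

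**Proof of Theorem 2.** We construct a subspace of bounded dimension that serves every $U$, and show that it can be chosen before the last part of the randomness in $\theta$ is revealed. Take $M,R,T,\gamma$ as in Lemma A.5.

*Step 1: one set serves every $U$.* For $\ell=1(Y\le y)$ or $\ell=w^\top X$, let $\mathcal T(\ell)$ be the matrix with columns
$$
\nabla\partial_{i_1}\cdots\partial_{i_m}E_z\ell\,\big|_{z=\theta},\qquad 0\le m\le R,\quad 1\le i_1,\dots,i_m\le d.
$$
Let $B_0(\theta)$ be the concatenation of the matrices $\mathcal T\{1(Y\le y)\}$, $y\in\mathcal Y$. Obtain $B_{j+1}(\theta)$ by appending to $B_j(\theta)$ the matrices $\mathcal T(b^\top X)$, for all columns $b$ of $B_j(\theta)$.

By (A3) and duality, $\|\nabla_z^mE_z\ell\|_F\le\kappa_m(\operatorname{Var}_z\ell)^{1/2}$. Also $\operatorname{Var}_z(b^\top X)\le\kappa_1^2|b|^2$. Since $\mathcal T(b^\top X)$ is linear in $b$, the product rule and induction give
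$$
\|B_j(\theta)\|_F^2+\sum_{i=1}^d\|\partial_iB_j(\theta)\|_F^2\le C_j\quad\text{for all }\theta. \tag{A.5}
$$

Put $\lambda_j=(2/\gamma)^j$ and $L_j=\{\lambda_jB_j(\theta)c:|c|\le1\}$. Then $L_j\subset\gamma L_{j+1}$. If $a\in N(L_{j+1})$, then $|B_{j+1}^\top a|\le1/\lambda_{j+1}$. By the Cauchy–Schwarz inequality, the left side of (ii) is at most $(1+\lambda_j)/\lambda_{j+1}\le\gamma$.

Lemma A.5 thus applies to every $U$. Each is $C\varepsilon$-dominated by some $W$ with columns in $L_T$ and $\|W\|\le1$.

*Step 2: stability.* Let $\theta'$ have the same law as $\theta$, the two being jointly Gaussian with cross-covariance $(1-\eta^2)\rho^2I$, where $0<\eta\le1$. Expand $B_T$ in Hermite polynomials. Since $1-(1-\eta^2)^r\le r\eta^2$, (A.5) gives
$$
E\|B_T(\theta)-B_T(\theta')\|_F^2\le2\eta^2\rho^2C_T .
$$
Choose $\eta$ so that $\|B_T(\theta)-B_T(\theta')\|\le\varepsilon/\lambda_T$ with probability at least $1-\delta/2$.

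Let the columns of $U_0$ be orthonormal left singular vectors of $B_T(\theta')$, one for each singular value exceeding $\varepsilon/\lambda_T$. There are at most $k'=\lceil C_T\lambda_T^2/\varepsilon^2\rceil$ of them, and we pad $U_0$ with zero columns to reach this number. On the preceding event, $L_T$ is within $2\varepsilon$ of the span of $U_0$. By (B3), every $U$ is then $C\varepsilon$-dominated by some $U_0\Gamma$ with $\|\Gamma\|\le1$.

*Step 3.* Given $\theta'$, the matrix $U_0$ is fixed, and $\theta$ satisfies (A1) with constant $\rho\eta$. Every $\theta$ is regular, by Lemma 1. Theorem 1, applied conditionally with $k'$ indices and failure probability $\delta/2$, gives a matrix $W_0$ with columns in $\hat V$ and $\|W_0\|\le1$ that $\varepsilon$-dominates $U_0$. By (B3), $W_0\Gamma$ $C\varepsilon$-dominates $U$. Rescaling $\varepsilon$ completes the proof. ∎

**Proof of Corollary 1.** Apply (4.2) to a constant multiple of $\psi(y,z)=\mathcal L\{y,h(z)\}$. Then fix $\zeta$ at a value for which the risk is no greater than its average. This produces a predictor $h'\{W^\top(x-\tilde m)\}$, with $h'$ a translate of $h$, whose risk is at most that of $h(U^\top x)$ plus $C\varepsilon$.

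The matrices $W$ with columns in $\hat V$ and $\|W\|\le1$ have a net of bounded size. So do the $L$-Lipschitz links on a fixed ball of $\mathbb R^k$, which we extend by projecting onto that ball. On the event used in Lemma A.3,
$$
E_\theta\{a^\top(X-\tilde m)\}^2\le(\kappa+1)|a|^2 .
$$
Hence a finite list of predictors of the form (1.1), of size independent of $d$, approximates all these predictors to within $\varepsilon$ in $L^1(P_\theta)$. Minimize the empirical risk over the list on a new sample, apply Hoeffding's inequality, and rescale $\varepsilon$. ∎

**Proof of Corollary 2.** Replace the indicator of each halfspace $\{u^\top x\ge b\}$ by a linear ramp over $[b-\lambda,b]$, and replace the outer Boolean function by its multilinear extension. Suppose the result is a Lipschitz function of boundedly many linear forms, with bounded Lipschitz constant, and agrees with $c$ except with probability $\varepsilon$. Then apply Corollary 1 with absolute loss. Predicting one with probability $\hat h(X)$ has error $E_\theta|Y-\hat h(X)|$, which gives the result after rescaling $\varepsilon$ and $\delta$. It remains to choose $\lambda$.

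In case (a), normalize $|u|=1$. Under every tilt, $u^\top X$ is log-concave, and its variance is at least $c_0$ by the Cramér–Rao inequality. Its density is therefore at most $c_0^{-1/2}$. Take $\lambda=\varepsilon\sqrt{c_0}/k$.

In case (b), we separate large and small weights, as in Servedio (2007). Fix an integer $m$. If $u$ has at most $m$ nonzero entries, the halfspace is already a Lipschitz function of those coordinates, and no ramp is needed. Otherwise choose $\lambda$ so that $\sum_i\lambda_i^2=m\lambda^2$, where $\lambda_i=\min(|u_i|,\lambda)$.

At most $m$ entries of $u$ exceed $\lambda$ in absolute value, and the others form a vector $u'$ with $|u'|\le\sqrt m\lambda$. The ramp is a $\sqrt m$-Lipschitz function of the large coordinates and of $u'^\top x/(\sqrt m\lambda)$. It extends from this domain with the same Lipschitz constant.

Let $Q(\xi;\lambda)=\sup_b\Pr(b\le\xi\le b+\lambda)$. For independent $\xi_i$ and $0<\lambda_i\le\lambda$, the Kolmogorov–Rogozin inequality [Rogozin (1961)] states that
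$$
Q\Big(\sum_i\xi_i;\lambda\Big)\le C\lambda\Big[\sum_i\lambda_i^2\{1-Q(\xi_i;\lambda_i)\}\Big]^{-1/2}.
$$
For $\xi_i=u_iX_i$ with $u_i\ne0$, we have $1-Q(\xi_i;\lambda_i)=(1+e^{2|\theta_i|})^{-1}$. This is decreasing and convex in $|\theta_i|$.

By Markov's inequality, the $\lambda_i^2$-weighted mean of the $|\theta_i|$ is at most $k(1+\rho)/\delta$, with probability at least $1-\delta/k$. On that event, Jensen's inequality gives $Q(u^\top X;\lambda)\le C(k,\rho,\delta)/\sqrt m$. Take $m$ large and sum over the $k$ halfspaces. The linear forms used do not depend on $\theta$, so the fixed-$U$ part of Corollary 1 applies. ∎
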